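\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\Set}{\mathscr{S}^{\mathrm{\acute{e}t}}}
\newcommand{\Stor}{\mathscr{S}^{\mathrm{tor}}}
\newcommand{\ptor}{\Pi^{\mathrm{tor}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\NSet}{\mathrm{NS}^{\mathrm{\acute{e}t}}}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
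\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title[The toric section conjecture in positive characteristic]{The section conjecture for the toric fundamental group over local and global fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a $p$-adic field, Bresciani identified the rational points of hyperbolic curves and of abelian varieties with the Galois sections of the toric fundamental group. We treat the remaining non-archimedean local fields.

The toric section conjecture holds for every non-isotrivial hyperbolic curve over $\FF_q((t))$, where the \'etale conjecture is false. It fails for every isotrivial hyperbolic curve with a rational point. For abelian varieties we find the exact obstruction. We deduce the toric section conjecture for non-isotrivial hyperbolic curves over global function fields.
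\end{abstract}

\maketitle

\section{Introduction}

By a curve we mean a smooth projective curve which is geometrically connected. We call it hyperbolic when its genus is at least $2$. In characteristic $p$, we call it isotrivial when it descends to $\bar\FF_p$ after passing to an algebraic closure.

\subsection{The section conjecture}

For a variety $X$ over a field $k$, let $\Set_{X/k}$ be the set of sections of $\pi_1(X)\to\gal(k^s/k)$, up to conjugation by $\pi_1(X_{k^s})$. A rational point defines a section, and such sections are called \emph{geometric}. Grothendieck predicted that $X(k)\to\Set_{X/k}$ is a bijection for hyperbolic curves over finitely generated extensions of $\QQ$.

The same question over finite extensions of $\QQ_p$ was studied by Stix \cite{Sti}, Pop and Stix \cite{PS} and Bresciani \cite{Bre}. A recent preprint of OpenAI \cite{OAI} answers it positively. Over a local field of characteristic $p$ the answer is negative: $\pi_1$ does not see inseparable extensions, so points over $k^{1/p}$ give sections as well.

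\subsection{The toric section conjecture}

The toric fundamental gerbe $X\to\ptor_{X/k}$ of \cite{BV,Bre} is universal for maps to affine gerbes of finite type whose automorphism groups have identity component of multiplicative type. A \emph{toric Galois section} is a compatible choice of isomorphism classes of $k$-points in its quotients of finite type \cite[Definition 3.7]{Bre}. These form a set $\Stor_{X/k}$, and there are maps
\[X(k)\to\Stor_{X/k}\to\Set_{X/k}.\]
The first one is the \emph{toric Kummer map}.

The main theorem of \cite{Bre} says that the toric Kummer map is bijective for hyperbolic curves, and also for abelian varieties, over finite extensions of $\QQ_p$. Bresciani conjectures the same for hyperbolic curves over finitely generated extensions of $\QQ$. His definitions make sense over every field, but his main results are in characteristic $0$.

\subsection{Main results}

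We extend Bresciani's theorem to all non-archimedean local fields. In characteristic $p$ one hypothesis is needed, and it is sharp.

\begin{theorem}\label{thm:local}
Let $X$ be a hyperbolic curve over a local field $k$ of characteristic $p$.
\begin{enumerate}
\item If $X$ is not isotrivial, then $X(k)\to\Stor_{X/k}$ is bijective and $\Stor_{X/k}\to\Set_{X/k}$ is injective.
\item If $X$ is isotrivial and $X(k)\neq\emptyset$, then $X(k)\to\Stor_{X/k}$ is not surjective.
\end{enumerate}
\end{theorem}

Part of the proof is the following counterpart of \cite[Theorem 1.5]{Bre}. Over $p$-adic fields, non-geometric sections do not exist by \cite{OAI}. Here they do.

\begin{theorem}\label{thm:index}
Let $X$ be a non-isotrivial hyperbolic curve over a local field $k$ of characteristic $p$. Every non-geometric section $s\in\Set_{X/k}$ has an \'etale neighbourhood whose index is divisible by $p$. Non-geometric sections exist whenever $X(k)\neq\emptyset$.
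\end{theorem}

Over number fields, the toric sections are those which are geometric at every finite place \cite[Theorem 1.6]{Bre}, and it is unknown whether they come from rational points. Over function fields, our local results and a theorem of Creutz and Voloch \cite{CV} give the full statement.

\begin{theorem}\label{thm:global}
Let $X$ be a non-isotrivial hyperbolic curve over a global field $K$ of characteristic $p$. Then $X(K)\to\Stor_{X/K}$ is bijective.
\end{theorem}

For abelian varieties a new obstruction appears. Given $A$ over $k$, let $\NSet(A)$ be the direct limit of the N\'eron--Severi groups of $A'_{k^s}$, where $A'\to A$ runs over the \'etale isogenies defined over $k$.

\begin{theorem}\label{thm:abelian}
Let $B$ be a torsor under an abelian variety $A$ over a local field $k$ of characteristic $p$. The map $B(k)\to\Stor_{B/k}$ is injective. It is bijective if and only if
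\[B(k)=\emptyset\qquad\text{or}\qquad \rH^1(k,\NSet(A))=0.\]
The second condition holds if $A$ is ordinary or an elliptic curve.
\end{theorem}

The obstruction can be non-zero for every $p$, see Example~\ref{ex:supersingular}. We prove nothing about number fields, nor about finitely generated fields of transcendence degree at least $2$ over $\FF_p$.

\subsection{A geometric byproduct}

Bresciani asks whether his separation theorem \cite[Theorem 1.7]{Bre} holds in positive characteristic. We obtain the case $n=p$ for non-isotrivial curves.

\begin{theorem}\label{thm:byproduct}
Let $X$ be a non-isotrivial hyperbolic curve over an algebraically closed field of characteristic $p$, and let $x\ne x'$ be closed points. There is a connected finite \'etale cover $Y\to X$ such that, for all $y,y'$ above $x,x'$, the class $[y-y']$ is not a torsion point of order prime to $p$.
\end{theorem}

\subsection{The method}

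From \cite{Bre} we take the plan of studying the index along towers of isogenies while avoiding prime-to-$p$ torsion. The tower used there is multiplication by $p^n$ on the Jacobian, which is not \'etale in our setting. We use instead the Verschiebung of an ordinary abelian variety whose reduction has $p$-rank $0$.

The main work, in \S\ref{sect:wild}, is to find enough such abelian varieties in the Jacobians of \'etale covers of $X$. It relies on Raynaud's theta divisor \cite{Ray82}, on his analysis of $p$-covers \cite{Ray90}, and on Tamagawa's specialization theorem \cite{Tam1}. The restriction of $\ZZ_p$-covers to small discs was used in mixed characteristic by Lepage \cite{Lep}.

In \S\ref{sect:tower} we describe the points which lift through the Verschiebung tower. The argument combines Drinfeld's rigidity lemma \cite{Kat} with the Manin--Mumford theorem, and needs no Tate--Voloch estimate. In \S\ref{sect:curves} we apply it to a valuation produced by a compactness argument in the style of \cite{PS}.

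There is one more difference from characteristic $0$, where an \'etale section has at most one toric lift for formal reasons \cite[Theorem 5.10]{Bre}. Here uniqueness requires computing the Brauer group of the whole tower of neighbourhoods.

\subsection{Notation and conventions}

From now on all fields have characteristic $p>0$. A local field is written $F((t))$ with $F$ finite. Valued fields have rank one. We write $J_Y$ for the Jacobian of a curve $Y$, $\hat A$ for the dual of an abelian variety $A$, and $A[p']$ for its torsion of order prime to $p$. For a torsion group $H$ we put $H^\vee=\Hom(H,\QQ/\ZZ)$. Cohomology of group schemes is fppf cohomology. The index of a curve is the gcd of the degrees of its closed points.

Let $X$ be a smooth projective variety and $s\in\Set_{X/k}$. An \emph{\'etale neighbourhood} of $s$ is a geometrically connected finite \'etale cover of $X$ with a lift of $s$. We write $X_s$ for the limit of the neighbourhoods. Thus $\pi_1(X_s)=\gal(k^s/k)$, and $\tilde X=X_s\otimes k^s$ is the universal cover of $X_{k^s}$. The section $s$ is geometric if and only if $X_s(k)\ne\emptyset$. Since $X$ is proper, the formation of $X_s$ commutes with every field extension.

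\section{Toric Galois sections and the Brauer group}\label{sect:toric}

In this section $X$ is a curve or a torsor under an abelian variety over a field $k$. The results that we quote from \cite{Bre} are stated there in arbitrary characteristic.

\begin{lemma}\label{lem:orbits}
Let $s\in\Set_{X/k}$. The part of $X(k)\to\Stor_{X/k}$ lying above $s$ is the quotient of $X_s(k)\to\Stor_{X_s/k}$ by the group $\aut(s)$.

In particular, the toric Kummer map of $X$ is surjective if and only if this is true for every $X_s$, and it is injective if this is true for every $X_s$.
\end{lemma}

\begin{proof}
View $s$ as a $k$-point of the \'etale fundamental gerbe. By \cite[Proposition 3.12]{Bre}, $X_s$ and $\ptor_{X_s/k}$ are the fibres of $X$ and $\ptor_{X/k}$ over $s$. So $X_s(k)/\aut(s)$ is the set of points of $X(k)$ above $s$.

Write $\ptor_{X/k}$ as the limit of its quotients $\Upsilon_i$ of finite type. Let $s_i$ be the image of $s$ in the maximal finite \'etale quotient of $\Upsilon_i$, and let $\Psi_i$ be the fibre of $\Upsilon_i$ over $s_i$. Then $\ptor_{X_s/k}=\varprojlim\Psi_i$. The isomorphism classes of $\Upsilon_i(k)$ above $s_i$ are the orbits of the finite group $\aut(s_i)$ on those of $\Psi_i(k)$. This description passes to the limit, because cofiltered limits of non-empty finite sets are non-empty.
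\end{proof}

Fix $s$ and put $P=\pic(\tilde X)$. For $k\subseteq L\subseteq k^s$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
\pic(X_{s,L})\to\rH^0(L,P)\to\br(L)\to\br_1(X_{s,L})\to\rH^1(L,P)\to\rH^3(L,\Gm),
\end{equation}
where $\br_1$ is the kernel of the map to $\br(\tilde X)$. The last group vanishes for local fields, global fields and henselizations of global fields. If $X$ is a curve then $\br(\tilde X)=0$ \cite[Corollaire 5.8]{Gro}, so $\br_1=\br$.

The letter $N$ will denote a finitely generated Galois submodule of $P$, and $N^D$ its Cartier dual. By \cite[Lemma 5.6]{Bre}, the gerbe $\ptor_{X_s/k}$ is abelian with band $\varprojlim N^D$. A toric section of $X_s$ therefore gives $N^D$-torsors $T_N\to X_s$ whose type is the inclusion $N\subseteq P$. They are compatible up to isomorphism as $N$ grows.

Such a torsor is a morphism $N[-1]\to R\Gamma(\tilde X,\Gm)$ in the derived category of Galois modules, inducing the inclusion on $\rH^1$; see \cite[\S\S1.4--1.5]{CTS}. Hence cup product with $T_N$ gives maps
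\begin{equation}\label{eq:cup}
\rH^0(L,N)\to\pic(X_{s,L}),\qquad \rH^1(L,N)\to\br_1(X_{s,L})
\end{equation}
which lift, up to sign, the natural maps to $\rH^i(L,P)$. The first of them and \eqref{eq:HS} give the following.

\begin{lemma}\label{lem:brauer}
If $\Stor_{X_s/k}\ne\emptyset$, then $\br(L)\to\br(X_{s,L})$ is injective for every $k\subseteq L\subseteq k^s$. \qed
\end{lemma}

We need three duality theorems, all of which include the $p$-part.

\begin{theorem}\label{thm:duality}
Let $k$ be a local field.
\begin{enumerate}
\item For a finitely generated Galois module $N$, cup product gives an isomorphism $\rH^1(k,N^D)\simeq\rH^1(k,N)^\vee$ \cite[Theorem I.2.1]{Mil}, \cite[\S1.2]{Ros}.
\item For an abelian variety $A$, the Tate pairing is a Pontryagin duality between $A(k)$ and the discrete group $\rH^1(k,\hat A)$. Moreover $\rH^2(k,A)=0$ \cite[Theorem III.7.8]{Mil}.
\item A Brauer class on a curve over $k$ which vanishes at every closed point is zero \cite[Theorem 9.2]{Sai}.
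\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:dual}
A point $x\in X_s(k)$ gives an identification
\[\Stor_{X_s/k}=\varprojlim_N\rH^1(k,N^D).\]
If $k$ is local, this group is $\rH^1(k,P)^\vee$. In that case let $Y$ be a neighbourhood of $s$ and $y\in X_s(k)$. The character attached to $y$ restricts on $\rH^1(k,\pic^0_Y)$ to the Tate pairing with $y-x\in\operatorname{Alb}_Y(k)$, up to a fixed sign.
\end{lemma}

\begin{proof}
The point $x$ neutralizes the gerbe, which gives the first assertion. The second follows from Theorem~\ref{thm:duality}(1).

The class of $y$ in $\rH^1(k,N^D)=\operatorname{Ext}^1(N,\Gm)$ is the extension formed by the line bundles in $N$ with an isomorphism between their fibres at $x$ and $y$. On $\pic^0_Y$, this is the extension attached to $y-x$ by the Weil--Barsotti formula. Both pairings are given by its connecting homomorphism.
\end{proof}

\section{Abelian varieties over local fields}

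\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $s\in\Set_{B/k}$ be such that $\Stor_{B_s/k}\neq\emptyset$. We first show that $s$ is geometric, following \cite[\S8]{Bre}.

A neighbourhood $B'$ of $s$ is a torsor under an abelian variety $A'$. By Lemma~\ref{lem:brauer}, every $\beta\in\hat A'(k)=\pic^0_{B'}(k)$ is represented by a line bundle on $B'$. The complement of its zero section lifts $B'$ to a torsor under the extension of $A'$ by $\Gm$ defined by $\beta$. So $[B']\in\rH^1(k,A')$ pairs trivially with every $\beta$, and $B'(k)\neq\emptyset$ by duality. By compactness, $B_s(k)\neq\emptyset$. In particular, $\Stor_{B/k}$ is empty if $B(k)$ is.

A point of $B_s(k)$ identifies $B_s$ with the limit of the \'etale isogenies $A'\to A$. We get an exact sequence
\[0\to P^0\to P\to\NSet(A)\to0,\qquad P^0=\varinjlim\hat A'(k^s).\]
By Theorem~\ref{thm:duality}(2), we have $\rH^2(k,P^0)=0$ and $\rH^1(k,P^0)^\vee=B_s(k)$. Lemma~\ref{lem:dual} then gives an exact sequence
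\[0\to\rH^1(k,\NSet(A))^\vee\to\Stor_{B_s/k}\to B_s(k),\]
and says that the toric Kummer map of $B_s$ is a section of the last arrow, up to sign. This map is therefore injective, and it is surjective exactly when $\rH^1(k,\NSet(A))=0$. Lemma~\ref{lem:orbits} transfers both statements to $B$.

If $A$ is an elliptic curve, then $\NSet(A)$ is torsion free with trivial Galois action, so its $\rH^1$ vanishes. In general $\NSet(A)$ is uniquely divisible by each prime $\ell\neq p$, because $[\ell]^*=\ell^2$. If $A$ is ordinary, the Verschiebung $V\colon A'^{(p)}\to A'$ is \'etale and $V^*\lambda=p\lambda^{(p)}$ for every class $\lambda$. Then $\NSet(A)$ is a $\QQ$-vector space, and again $\rH^1$ vanishes.
\end{proof}

\begin{example}\label{ex:supersingular}
Let $k=\FF_{p^2}((t))$, and let $E$ be a supersingular elliptic curve with all endomorphisms defined over $k$. Choose a cyclic extension $k'/k$ with group $G$ of order $p$. Let $E'$ be the kernel of the trace $\operatorname{Res}_{k'/k}E\to E$, and put $A=E\times\hat E'$.

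Every \'etale isogeny to $A$ has degree prime to $p$, so $\NSet(A)=\mathrm{NS}(A_{k^s})\otimes\ZZ_{(p)}$. This has the direct summand
\[\Hom_{k^s}(E,E')\otimes\ZZ_{(p)}\simeq (I\otimes\ZZ_{(p)})^{4},\]
where $I\subset\ZZ[G]$ is the augmentation ideal. Since $\rH^1(k,I)=\ZZ/p$, the variety $A$ has toric sections which do not come from rational points.
\end{example}

\section{Wild covers of curves}\label{sect:wild}

Let $k$ be a local field and $X$ a non-isotrivial hyperbolic curve over $k$. Let $\tilde X$ be the universal cover of $X_{k^s}$.

\begin{definition}
An abelian variety over $k^s$ is \emph{wild} if it is ordinary and has good reduction of $p$-rank $0$. A \emph{wild map} is a morphism $f\colon\tilde X\to A$ to a wild abelian variety of dimension at least $2$, such that the differences of points in its image generate $A$.
\end{definition}

The goal of this section is the following.

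\begin{theorem}\label{thm:separation}
For any two distinct points $\xi,\xi'\in\tilde X(\bar k)$, there is a wild map $f\colon\tilde X\to A$ with $f(\xi)-f(\xi')\notin A[p']$.
\end{theorem}

In the rest of the section curves are over $\bar k$, and \emph{cover} means connected finite \'etale cover. Covers of $X_{\bar k}$ and their automorphisms descend uniquely to $k^s$. A cover is \emph{prime to $p$} if the degree of its Galois closure is.

\subsection{Discs}

Let $C$ be the completion of $\bar k$, with residue field $\bar\FF_p$. We write $Y^\an$ for the Berkovich space of $Y_C$. A \emph{disc} of $Y$ is the set of points reducing to a given smooth closed point of some semistable model. We use the following standard facts, see for instance \cite{ABBR}.
\begin{itemize}
\item The complement of a skeleton is a disjoint union of discs.
\item Given a Galois cover of $Y$, any skeleton of $Y$ can be enlarged so that its inverse image is a skeleton.
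\item The inertia group of a point of type $2$ is a $p$-group. It consists of the elements of the Galois group which fix the point and act trivially on its residue curve.
\item A prime-to-$p$ cover splits over every disc.
\end{itemize}
We write $J_Y^+$ for the kernel of reduction of the semi-abelian model of $J_Y$. It is an open unit polydisc, and it has no non-zero torsion of order prime to $p$.

The next lemma is the local fact behind \cite{Ray90}.

\begin{lemma}\label{lem:end}
Let $D'\to D$ be a cover of an open disc whose Galois closure has degree a power of $p$. Then $D'$ has exactly one end.
\end{lemma}

\begin{proof}
We may assume that the cover is Galois. It stays connected over every sufficiently large closed subdisc. It is enough to show that the Gauss point of such a subdisc has only one preimage.

Otherwise its decomposition group lies in a normal subgroup of index $p$. We obtain a non-trivial cover $z^p-z=h$ of the closed unit disc which splits at the Gauss point. We may take for $h$ a non-zero polynomial whose exponents are prime to $p$ and whose non-zero coefficients have absolute value at least $1$.

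If $|h|>1$, the splitting forces the reduction of a rescaling of $h$ to be a non-zero $p$-th power. If $|h|=1$, it forces the reduction of $h$ to be $u^p-u$ for a rational function $u$. Both are impossible, since the degree of the reduction is prime to $p$.
\end{proof}

\begin{definition}
A homomorphism $\psi\colon\pi_1(Y)\to\ZZ_p$ is a \emph{wild class} if its restriction to some disc of $Y$ is non-trivial.
\end{definition}

\begin{lemma}\label{lem:alldiscs}
A wild class is non-trivial on every disc. This remains true over every complete algebraically closed extension of $C$.
\end{lemma}

\begin{proof}
A wild class stays wild after such an extension, and the following argument works over any of them. Suppose that $\psi$ is trivial on a disc $D$, and let $D'$ be another disc.

Let $j\colon Y\to J_Y$ be an Abel--Jacobi map based in $D'$, and write $\psi=j^*\Psi$. The sum map $Y^g\to J_Y$, where $g$ is the genus, pulls $\Psi$ back to $\sum\mathrm{pr}_i^*\psi$. This class is trivial on $D^g$. The sum map is \'etale at some rational point of $D^g$, hence a local isomorphism there. Since $\Psi$ is translation invariant, it is trivial on a neighbourhood $U$ of $0$.

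Now $j(D')\subseteq J_Y^+$, and $|[p](T)|\le|T|^2$ in formal coordinates because we are in characteristic $p$. So each closed subdisc of $D'$ is mapped into $U$ by $[p^m]\circ j$ for $m$ large. On this subdisc $p^m\psi$ is trivial, hence so is $\psi$. Thus $\psi$ is trivial on $D'$.
\end{proof}

In particular, the pullback of a wild class to a cover is wild, because any cover splits over a small disc.

\subsection{Existence of wild classes}

Let $\ell\ne p$ be a prime. A non-zero $L\in J_Y[\ell]$ defines a cyclic cover $W\to Y$. If $\tau$ generates its Galois group, we call $(\tau-1)J_W$ the \emph{new part} of the cover.

\begin{lemma}[Raynaud]\label{lem:raynaud}
Let $Y$ be hyperbolic and $S\subsetneq J_Y$ a closed subset. Consider the non-zero $L\in J_Y[\ell]$ whose cover has ordinary new part, and such that $L^i\notin S$ for $0<i<\ell$. Their proportion in $J_Y[\ell]$ tends to $1$ as $\ell\to\infty$.
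\end{lemma}

\begin{proof}
By \cite[\S4]{Ray82} there is a divisor $\Theta\subset J_Y$ such that the new part is ordinary whenever $L^i\notin\Theta$ for $0<i<\ell$. The set $\Theta\cup S$ has dimension at most $g-1$, and $[\ell]^*$ multiplies an ample class by $\ell^2$. Hence $\Theta\cup S$ contains $O(\ell^{2g-2})$ points of $J_Y[\ell]$. Each of them excludes at most $\ell-1$ values of $L$.
\end{proof}

\begin{theorem}[{Tamagawa \cite[Theorem 8.1]{Tam1}}]\label{thm:tamagawa}
Consider a smooth proper curve of genus at least $2$ over $\bar\FF_p[[t]]$ with non-isotrivial generic fibre. The specialization map between the fundamental groups of its geometric fibres is not an isomorphism.
\end{theorem}

Degenerating families are studied from this point of view in \cite{Tam2}. For them we give a direct argument.

\begin{proposition}\label{prop:existence}
Some cover of $X_{\bar k}$ carries a wild class.
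\end{proposition}

\begin{proof}
Assume the contrary. Let $Y$ be a cover of $X_{\bar k}$ and $Y'\to Y$ a cyclic cover of degree $p$. It is a layer of a $\ZZ_p$-cover, since $\pi_1(Y)^{\rm ab}$ is torsion free. So it splits over every disc.

It follows that $\ZZ/p$ acts freely on the special fibre of every equivariant semistable model of $Y'$. Indeed, the quotient model is semistable and smooth points map to smooth points \cite[Appendice]{Ray90}. A smooth fixed point would thus give a disc of $Y$ with connected inverse image. A fixed node produces a smooth fixed point on the projective line obtained by subdividing the corresponding edge at its midpoint.

Suppose that $X_{\bar k}$ has good reduction. By the above, the inertia groups of every Galois cover of $X_{\bar k}$ are trivial. By purity of the branch locus, every cover extends to an \'etale cover of the smooth model, after a finite extension of the base. This contradicts Theorem~\ref{thm:tamagawa}.

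Suppose now that the stable reduction is singular. Every $\ZZ/p$-cover of $Y$ extends to an \'etale cover of a semistable model. So $J_Y$ has the same $p$-rank as its reduction, where the toric rank is counted in the latter. As the $p$-rank can only drop under specialization, we obtain:
\begin{itemize}
\item[$(*)$] for every cover $Y$, the reduction of an ordinary isogeny factor of $J_Y$ has ordinary abelian part.
\end{itemize}

Passing to a cover $Y$, we may assume that the stable reduction has at least two components, all smooth and of positive genus. To see this, first make the genera positive \cite[Lemma 2.9]{Moc}, and then remove the loops by a cover of the dual graph. Choose a component $E$ whose removal leaves the graph connected. An \'etale cyclic cover of the special fibre which is connected over each component multiplies every edge by its degree. So we may also assume that $E$ carries $m\ge3$ nodes.

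The monodromy around these nodes gives a map
\[J_Y[\ell]\to\Bigl\{(a_i)\in(\ZZ/\ell)^m:\sum a_i=0\Bigr\}.\]
It is surjective, because $J_Y[\ell]$ surjects onto the first homology of the graph modulo $\ell$, and the graph stays connected without $E$. Consider the tuples represented by positive integers with sum $\ell$. Their proportion is $\binom{\ell-1}{m-1}/\ell^{m-1}$, which tends to $1/(m-1)!$. By Lemma~\ref{lem:raynaud}, for every large $\ell$ one of them comes from a cover with ordinary new part. Choose $\ell$ dividing $p^r+1$ for some $r$; there are infinitely many such primes.

Let $E'$ be the component above $E$. The $j$-th non-trivial eigenspace of $\rH^1(E',\cO)$ has dimension $g_E-1+\sum_i\langle ja_i/\ell\rangle$, where $\langle\cdot\rangle$ is the fractional part. For $j=1$ and $j=-1$ this gives $g_E$ and $g_E+m-2$. The $r$-th power of Frobenius maps each of these two spaces to the other, so it is not bijective on their sum. Hence the new part of $J_{E'}$ is not ordinary, contradicting $(*)$.
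\end{proof}

\subsection{The reduction of a wild tower}

\begin{proposition}\label{prop:wildtower}
Let $\psi\colon\pi_1(Y)\to\ZZ_p$ be a surjective wild class, with layers $Y_n\to Y$ of degree $p^n$. Let $x,x'\in Y(\bar k)$. There are integers $n,e\ge1$ with the following property.

Let $\sigma\in\gal(Y_n/Y)$ have order $p$, let $W\to Y$ be any prime-to-$p$ cover, and put $W_n=W\times_YY_n$. Then
\begin{enumerate}
\item $(\sigma-1)J_{W_n}$ has good reduction of $p$-rank $0$;
\item $e[\sigma w-w]\in J_{W_n}^+$ for every point $w$ of $W_n$ above $x$ or $x'$.
\end{enumerate}
\end{proposition}

It is essential that $e$ does not depend on $W$.

\begin{proof}
Fix a skeleton $\Gamma$ of $Y$.

\emph{Step 1: for $n$ large, $\sigma$ lies in the inertia group at every point of type $2$ above $\Gamma$.} For this step we may extend $C$, so that its value group is $\mathbb R_{>0}$ and its residue field is uncountable. All points of skeleta are then of type $2$. Let $\Gamma(n)\subseteq\Gamma$ be the set over which $Y_n\to Y$ has trivial inertia. These sets decrease with $n$.

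They are also closed. Enlarge $\Gamma$ so that its inverse image in $Y_n^\an$ is a skeleton. If $\sigma$ lies in the inertia group at a point of that skeleton, it fixes the adjacent edges pointwise. At an interior point of such an edge it acts on the residue curve $\mathbb P^1$ fixing $0$ and $\infty$, hence trivially. So non-trivial inertia is an open condition.

If no $\Gamma(n)$ is empty, compactness gives a point $z$ in all of them. For each $n$, the Galois group then acts freely on all but finitely many closed points of the residue curves above $z$. So $Y_n$ splits over all but finitely many of the discs attached at $z$. There are uncountably many such discs, hence $\psi$ is trivial on one of them. This contradicts Lemma~\ref{lem:alldiscs}.

Fix $n$ as in Step 1. By Lemma~\ref{lem:alldiscs} we may also assume that $Y_n$ does not split over the discs of $Y^\an\smallsetminus\Gamma$ containing $x$ and $x'$. Then $\sigma$ preserves every connected component above these discs.

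\emph{Step 2: proof of (1).} Let $\Gamma'\subset W_n^\an$ be the inverse image of $\Gamma$. Choose a $\sigma$-equivariant semistable model of $W_n$ with smooth components, whose skeleton contains $\Gamma'$ as a subgraph. We may assume that the points above $x,x'$ have smooth reduction.

Call \emph{core} the union of the components corresponding to vertices in $\Gamma'$. Inertia groups are $p$-groups, so they do not change under the base change $W\to Y$. By Step 1, $\sigma$ acts trivially on the core.

Since $W$ splits over discs, each component $D'$ of $W_n^\an\smallsetminus\Gamma'$ is isomorphic to a component of the inverse image in $Y_n^\an$ of a disc. By Lemma~\ref{lem:end} it has one end. If $D'$ contains vertices, the corresponding components therefore form a connected curve $T$ which meets the rest of the special fibre in a single node. We call $T$ a \emph{tail}.

We claim that $\rH^1(T,\ZZ/p)=0$. A connected \'etale $\ZZ/p$-cover of $T$ extends to the special fibre as the trivial cover outside $T$, and then lifts to the model. This gives a connected $\ZZ/p$-cover of $D'$ with $p$ ends, contradicting Lemma~\ref{lem:end}.

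So each tail is a tree of smooth curves of $p$-rank $0$. The reduction of $J_{W_n}$ is
\[\pic^0(\text{core})\times\prod_T\pic^0(T).\]
The endomorphism $\sigma-1$ kills the first factor, and the second factor is an abelian variety of $p$-rank $0$. The reduction of $(\sigma-1)J_{W_n}$ is isogenous to the image of $\sigma-1$, which proves (1).

\emph{Step 3: proof of (2).} The points $w$ and $\sigma w$ lie in the same $D'$. If $D'$ contains no vertex, they have the same reduction and $[\sigma w-w]\in J^+_{W_n}$.

Otherwise they reduce to the tail $T$ of $D'$. For a component $E$ of $T$, let $r_E(w)\in E$ be the reduction of $w$ if it lies on $E$, and otherwise the node of $E$ in the direction of $w$. All the nodes on $T$ are separating. So we can add to the closure of $\sigma w-w$ a vertical Cartier divisor supported on $T$, and obtain degree $0$ on every component. The resulting line bundle is trivial on the core and on the other tails. On $E\subseteq T$ it has class
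\[[r_E(\sigma w)-r_E(w)]\in J_E(\bar\FF_p).\]

These classes are torsion. Only the curves $E$ of positive genus matter, and they are the residue curves of the finitely many points of positive genus in $D'$. The classes are thus determined by $(D',w,\sigma w)$, which maps isomorphically to its image in $Y_n^\an$. Only finitely many such images occur. So a single integer $e$ kills all these classes, for every $W$.
\end{proof}

\subsection{Separating points}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
By Proposition~\ref{prop:existence} and Lemma~\ref{lem:alldiscs}, some finite level $Y$ of $\tilde X$ carries a wild class and separates the images $x,x'$ of $\xi,\xi'$. Dividing the class by a power of $p$, we may assume it surjective. Take $n,e,\sigma$ as in Proposition~\ref{prop:wildtower}.

Choose a prime-to-$p$ Galois cover $Z\to Y$ of genus $g_Z>2e$, and a lift $\tilde X\to Z$. Let $z\neq z'$ be the images of $\xi,\xi'$, and put $\Delta=ez+ez'$. Since $\deg\Delta<g_Z$, the locus $\rH^0(Z,L(\Delta))\ne0$ is a proper closed subset of $J_Z$. Lemma~\ref{lem:raynaud} gives a non-zero $L\in J_Z[\ell]$ whose cover $W\to Z$ has ordinary new part, and such that
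\begin{equation}\label{eq:vanishing}
\rH^0(Z,L^i(\Delta))=0\qquad\text{for }0<i<\ell.
\end{equation}
Let $\tau$ generate $\gal(W/Z)$. The cover $W\to Y$ is prime to $p$, and $\pi\colon W_n\to Z$ is Galois with group $\ZZ/\ell\times\ZZ/p^n$. Put
\[A=(\sigma-1)(\tau-1)J_{W_n},\qquad \dim A=(p^n-p^{n-1})(\ell-1)(g_Z-1)\ge2.\]

Let $\delta$ denote the genus minus the $p$-rank. We have $\delta(W)=\delta(Z)$. By the Deuring--Shafarevich formula, $\delta$ is multiplied by the degree in \'etale Galois $p$-covers. Hence $\delta(W_n)=\delta(W_n/\tau)$, that is, $(\tau-1)J_{W_n}$ is ordinary. Together with Proposition~\ref{prop:wildtower}(1), this shows that $A$ is wild.

Choose a lift $\tilde X\to W_n$ over $Z$ and a point $w_0\in W_n(k^s)$. The formula $w\mapsto(\sigma-1)(\tau-1)[w-w_0]$ defines a wild map $f\colon\tilde X\to A$.

Let $w,w'\in W_n$ be the images of $\xi,\xi'$. By Proposition~\ref{prop:wildtower}(2), $e(f(\xi)-f(\xi'))$ lies in $J^+_{W_n}$. If $f(\xi)-f(\xi')\in A[p']$, this element must be zero. There is then a function $u$ on $W_n$ with
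\[\operatorname{div}(u)=e(\sigma-1)(\tau-1)(w-w').\]
The eight points in this divisor are distinct, so $u\in\rH^0(W_n,\pi^*\cO(\Delta))$.

We have $\pi_*\cO=\bigoplus_iL^i\otimes U$, where $U$ is the bundle attached to the regular representation of $\ZZ/p^n$. In characteristic $p$, this is a successive extension of trivial line bundles. By \eqref{eq:vanishing}, $u$ lies in the summand $i=0$, so it is $\tau$-invariant. This is absurd, since $u$ has a zero at $w$ and a pole at $\tau w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:byproduct}]
The data are defined over a finitely generated field, whose algebraic closure embeds in $\bar k$. Covers are insensitive to extensions of algebraically closed fields, so we may work over $\bar k$, enlarging $k$ so that $X$ is defined over it.

By Theorem~\ref{thm:separation}, each pair of points of $\tilde X$ above $(x,x')$ has, at some finite level, a difference which is not prime-to-$p$ torsion. This persists at all higher levels. The set of pairs is compact, so one level works for all of them.
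\end{proof}

\section{Towers in abelian varieties}\label{sect:tower}

Let $k=F((t))$, and let $M$ be a complete valued extension of $k$. Put $M_\infty=\bigcap_nM^{p^n}$, and let $R$ be its valuation ring. The field $M_\infty$ is perfect, closed in $M$, and algebraically closed in $M$. Since $\cO_M$ is $t$-adically complete, we have the usual identification
\[R=\varprojlim_{x\mapsto x^p}\cO_M=\varprojlim_{x\mapsto x^p}\cO_M/t.\]
We write $R[[t]]$ for the ring of formal power series. Evaluation gives a homomorphism $R[[t]]\to\cO_M$.

\begin{theorem}\label{thm:tower}
Let $A$ be an abelian variety over $k$ with good reduction of $p$-rank $0$. Let $b\in A(M)$ lie in the image of $V^n\colon A^{(p^n)}(M)\to A(M)$ for every $n$.
\begin{enumerate}
\item Suppose that $t\notin M^p$. If $b$ lies on a closed subvariety $Z\subset A$ such that $Z(\bar k)\cap A[p']$ is finite, then $b\in A[p']$.
\item If $k\subseteq M_\infty$, then $b\in A(M_\infty)$.
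\end{enumerate}
\end{theorem}

Let $\cA$ be the abelian scheme over $F[[t]]$ extending $A$, and $A_0$ its special fibre. Let $S$ be a perfect $F$-algebra. Multiplication by $p$ on $A_0$ is a finite universal homeomorphism, so it is bijective on $A_0(S)$. On the other hand, the kernel of the surjection $\cA(S[t]/t^j)\to A_0(S)$ is killed by a power of $p$. There is therefore a unique homomorphic section
\[A_0(S)\to\varprojlim_j\cA(S[t]/t^j),\qquad\alpha\mapsto[\alpha].\]
It is functorial in $S$ and in $\cA$. If $\alpha$ factors through an affine open $\spec B\subset\cA$, then $[\alpha]$ is a homomorphism $B\to S[[t]]$. This is always the case when $S$ is local.

\begin{lemma}\label{lem:teich}
The point $b$ is the image of $[\alpha]\in\cA(R[[t]])$ for some $\alpha\in A_0(R)$.
\end{lemma}

\begin{proof}
The fibres of $V^n$ are finite, so we can choose $b_n\in\cA^{(p^n)}(\cO_M)$ with $b_0=b$ and $Vb_{n+1}=b_n$.

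Let $d=\dim A$. As the $p$-rank is $0$, the differential of $V^d$ vanishes on the special fibres. Pullback by $V^d$ thus sends functions on $A_0^{(p^n)}$ to $p$-th powers, and the scheme $\varprojlim_VA_0^{(p^n)}$ is perfect. The reductions of the $b_n$ give a point of this scheme with values in the local ring $\cO_M/t$. By perfectness it lifts to an $R$-point $(\alpha_n)_n$.

Put $c_n=b_n-[\alpha_n]\in\cA^{(p^n)}(\cO_M)$. Then $c_n\equiv0\bmod t$ and $Vc_{n+1}=c_n$. In formal coordinates the linear term of $V^d$ is divisible by $t$, so $|V^d(c)|\le|t||c|$ whenever $|c|\le|t|$. Hence $|c_0|\le|t|^j$ for all $j$, and $b=[\alpha_0]$.
\end{proof}

\begin{lemma}\label{lem:injective}
If $t\notin M^p$, then $R[[t]]\to\cO_M$ is injective.
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$. The elements $1,t,\dots,t^{q-1}$ are linearly independent over $M^q$. Suppose that $\sum a_it^i=0$ in $M$, with $a_i\in R$, and write
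\[\sum_ia_it^i=\sum_{j<q}t^j\sum_ia_{j+iq}t^{iq}.\]
The inner sums lie in $M^q$, so they vanish. It follows that $|a_j|\le|t|^q$ for all $q>j$, and $a_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
If $k\subseteq M_\infty$, the image of $R[[t]]\to\cO_M$ lies in $R$. So (2) follows from Lemma~\ref{lem:teich}.

For (1), view $\alpha$ as a homomorphism $B\to R$, where $\spec B\subset\cA$ is open. Its image $S_0$ is a finitely generated $F$-algebra and a domain. Let $S\subseteq R$ be the perfection of $S_0$. By Lemma~\ref{lem:injective}, the homomorphism $[\alpha]\colon B\to S[[t]]$ kills the ideal of the closure of $Z$.

Each $F$-homomorphism $S_0\to\bar F$ extends to $S$. By functoriality it gives a point $\beta\in A_0(\bar F)$ with $[\beta]\in Z$, and distinct homomorphisms give distinct points. Every element of $A_0(\bar F)$ has finite order prime to $p$, so $[\beta]\in Z(\bar k)\cap A[p']$. There are thus only finitely many such homomorphisms, and $S_0$ is a finite field. Hence $\alpha$, and with it $b$, has finite order prime to $p$.
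\end{proof}

The finiteness hypothesis will come from the following case of the Manin--Mumford theorem in characteristic $p$.

\begin{theorem}[{\cite[Theorem 1.1]{Hru}, see also \cite{PR}}]\label{thm:MM}
Let $A$ be an abelian variety over $\bar k$ with no non-zero isogeny factor defined over $\bar\FF_p$. An integral closed subscheme of dimension $1$ which contains infinitely many points of $A[p']$ is a translate of an elliptic curve.
\end{theorem}

A wild abelian variety satisfies the hypothesis: a factor defined over $\bar\FF_p$ would be both ordinary and of $p$-rank $0$. So every translate of the image of a wild map meets $A[p']$ in a finite set.

\section{Curves over local fields}\label{sect:curves}

Let $X$ be a hyperbolic curve over $k=F((t))$ and $s\in\Set_{X/k}$. Until \S\ref{sect:isotrivial} we assume that $X$ is not isotrivial.

\subsection{Points over complete fields}

\begin{proposition}\label{prop:rigid}
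Assume that every neighbourhood of $s$ has index prime to $p$. Let $M$ be a complete valued extension of $k$.
\begin{enumerate}
\item If $t\notin M^p$, then $X_s(M)=X_s(k)$, and this set has at most one element.
\item If $k\subseteq M_\infty$, then $X_s(M)=X_s(M_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon\tilde X\to A$ be a wild map. It descends to $f\colon X_{s,k'}\to A$, where $k'/k$ is finite separable and $A$ has good reduction over $k'$. Since $A$ is ordinary, $V^n\colon A^{(p^n)}\to A$ is a torsor under a finite \'etale group $G_n$ killed by $p^n$. Its pullback to $X_{s,k'}$ comes from a unique class $c_n\in\rH^1(k',G_n)$, because $\pi_1(X_{s,k'})=\gal(k^s/k')$. Write $\partial_n$ for the Kummer map of $V^n$.

We claim that there is $a\in A(k')$ with $\partial_na=c_n$ for all $n$. For a given $n$, choose a neighbourhood $Y$ such that $f$ factors through $Y_{k'}$ and the torsor is already constant there. The curve $Y_{k'}$ has a closed point $y$ of degree $m$ prime to $p$. Then $k'(y)/k'$ is separable, and
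\[\partial_n\bigl(\operatorname{Tr}_{k'(y)/k'}f(y)\bigr)=mc_n.\]
So $\partial_n^{-1}(c_n)\subseteq A(k')$ is non-empty. These sets are compact and decrease with $n$, which proves the claim. Note that $a$ does not depend on $M$.

Let $\xi\in X_s(M)$. A $k$-embedding $\iota\colon k^s\to M^s$ extends $\xi$ to a point $\xi_\iota$ of $\tilde X$. Put $M'=M\iota(k')$. The point
\[b=f(\xi_\iota)-a\in A(M')\]
satisfies $\partial_nb=0$ for all $n$. So Theorem~\ref{thm:tower} applies to it, over $k'$.

Suppose that $t\notin M^p$. Since $M'/M$ is separable, $M'$ does not contain $k^{1/p}$, hence it does not contain $k'^{1/p}$. Theorems~\ref{thm:tower}(1) and~\ref{thm:MM} give
\begin{equation}\label{eq:torsion}
f(\xi_\iota)-a\in A[p'].
\end{equation}
Wild maps exist and are finite at finite level. So the residue field $k(\xi)\subseteq M$ is algebraic over $k$. It is separable, because every inseparable algebraic extension of $k$ contains $k^{1/p}$.

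As $\iota$ varies, the $\xi_\iota$ are therefore the points of $\tilde X(k^s)$ given by the embeddings $k(\xi)\to k^s$. Since \eqref{eq:torsion} holds for every wild map, Theorem~\ref{thm:separation} shows that these points coincide, for all $\iota$ and all $\xi\in X_s(M)$. Hence $k(\xi)=k$ and $\xi$ is unique. This proves (1).

Suppose that $k\subseteq M_\infty$. Then $k'\subseteq M'_\infty$, and $f(\xi_\iota)\in A(M'_\infty)$ by Theorem~\ref{thm:tower}(2). So every element of $k(\xi)$ is algebraic over $M'_\infty$, and hence lies in $M'_\infty$. Finally $M'_\infty\cap M=M_\infty$, because $M'/M$ is separable. This proves (2).
\end{proof}

\subsection{The Brauer group of the tower}

\begin{lemma}\label{lem:compact}
Let $Y_0$ be a neighbourhood of $s$ and $\alpha\in\br(Y_0)$. Assume that every neighbourhood above $Y_0$ has a closed point at which $\alpha$ is non-zero. Then there are a complete valued extension $M/k$ and a point $\xi\in X_s(M)$ with $\alpha(\xi)\ne0$.
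\end{lemma}

\begin{proof}
Represent $\alpha$ by a Brauer--Severi scheme. We use twice the following fact: a smooth variety over a henselian valued field has a rational point if it has a point over the completion.

For a neighbourhood $Y$ above $Y_0$, consider its Berkovich space over $k$. Let $\Sigma_Y$ be the set of points $z$ such that $\alpha$ is non-zero over the completed residue field $\mathscr H(z)$. The local ring at $z$ is henselian, and its residue field is a henselian valued field \cite[Theorems 2.1.5, 2.3.3]{Ber}. If $z\notin\Sigma_Y$, the Brauer--Severi scheme therefore has a section near $z$. So $\Sigma_Y$ is compact, and it is non-empty by assumption.

Choose $(z_Y)\in\varprojlim\Sigma_Y$. The class $\alpha$ is non-zero over the henselian field $\bigcup_Y\mathscr H(z_Y)$, hence also over its completion $M$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent.
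\begin{enumerate}
\item The map $\br(k)\to\br(X_s)$ is injective.
\item Every neighbourhood of $s$ has index prime to $p$.
\item The section $s$ is geometric.
\end{enumerate}
If they hold, then $X_s(k)$ has exactly one element and $\br(X_s)=\br(k)$.
\end{theorem}

\begin{proof}
Fix $\alpha\in\br(k)$ of order $p$. It vanishes over a finite extension exactly when $p$ divides the degree.

$(1)\Rightarrow(2)$. If $p$ divides the index of $Y$, then $\alpha$ vanishes at every closed point of $Y$. By Theorem~\ref{thm:duality}(3), it vanishes on $Y$.

$(2)\Rightarrow(3)$. Lemma~\ref{lem:compact} gives $M$ with $X_s(M)\neq\emptyset$ and $\alpha_M\ne0$. Since $k^{1/p}$ splits $\alpha$, we have $t\notin M^p$. By Proposition~\ref{prop:rigid}(1), $X_s(k)$ consists of one point $x$.

$(3)\Rightarrow(1)$. Evaluation at a rational point gives a retraction.

It remains to compute $\br(X_s)$. Let $\ell\neq p$ be a prime. The group $P=\pic(\tilde X)$ has no $\ell$-torsion, since $\tilde X$ is simply connected. It is $\ell$-divisible, since each $J_Y(k^s)$ is, and since degrees become divisible by $\ell$ in the tower. By \eqref{eq:HS}, $\br(X_s)/\br(k)$ is thus $p$-primary.

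Suppose that $\beta\in\br(X_s)$ is non-zero and $\beta(x)=0$. Then $\beta$ has $p$-power order. By Theorem~\ref{thm:duality}(3) and Lemma~\ref{lem:compact}, there are $M$ and $\xi\in X_s(M)$ with $\beta(\xi)\ne0$.

If $k\subseteq M_\infty$, then $\xi$ is defined over $M_\infty$ by Proposition~\ref{prop:rigid}(2). This is impossible, because the Brauer group of a perfect field has no $p$-torsion.

Otherwise, there is a largest $m\geq 0$ with $k^{1/p^m}\subseteq M$. Proposition~\ref{prop:rigid}(1), applied over the local field $k^{1/p^m}$, shows that $X_s(M)=\{x\}$. Then $\beta(\xi)=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
If $\Stor_{X_s/k}$ is empty, so is $X_s(k)$. Otherwise Lemma~\ref{lem:brauer} and Theorem~\ref{thm:main} show that $X_s(k)$ has one element and that $\br(X_s)=\br(k)$. By \eqref{eq:HS} we get $\rH^1(k,P)=0$, so $\Stor_{X_s/k}$ has one element by Lemma~\ref{lem:dual}. We conclude by Lemma~\ref{lem:orbits}.
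\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The first assertion is part of Theorem~\ref{thm:main}. If $X(k)\neq\emptyset$, the implicit function theorem gives a point $y\in X(k^{1/p})\smallsetminus X(k)$. It defines a section $s\in\Set_{X/k}$. By Theorem~\ref{thm:main} over $k^{1/p}$, the set $X_s(k^{1/p})$ consists of a single point, which lies above $y$. Hence $X_s(k)=\emptyset$.
\end{proof}

\subsection{Isotrivial curves}\label{sect:isotrivial}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
Let $X$ be isotrivial, let $s$ be a geometric section, and fix $x\in X_s(k)$. The curve $X_{\bar k}$ has a constant smooth model. Let $D$ be the disc of this model containing the image of $x$. It is Galois stable, by uniqueness of the smooth model.

All covers of $X_{\bar k}$ are defined over $\bar\FF_p$, so they split over $D$. In each neighbourhood of $s$, the sheet above $D$ through $x$ is Galois stable. Hence each of the infinitely many $k$-points of $D$ lifts to $X_s(k)$.

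Suppose that the toric Kummer map of $X$ is surjective. By Lemma~\ref{lem:orbits}, so is that of $X_s$. By Lemma~\ref{lem:dual}, the set
\[\{[y-x]: y\in X_s(k)\}\subseteq J_X(k)\]
is then the image of the homomorphism $\rH^1(k,P)^\vee\to\rH^1(k,J_X)^\vee=J_X(k)$. It is thus an infinite subgroup contained in the curve $X-x$. Its Zariski closure $X-x$ is an algebraic group, which is impossible in genus at least $2$.
\end{proof}

\section{Results over global function fields}

Let $K$ be a global field of characteristic $p$. We write $\Sha^i$ for the subgroup of $\rH^i$ of classes which vanish over every completion. We use the following results.

\begin{theorem}\label{thm:globalinput}
\leavevmode
\begin{enumerate}
\item On a non-isotrivial hyperbolic curve over $K$, an adelic point orthogonal to the Brauer group is a rational point \cite[Theorem 1.1]{CV}.
\item For a finitely generated Galois module $N$, there is a perfect pairing of finite groups $\Sha^1(K,N^D)\times\Sha^2(K,N)\to\QQ/\ZZ$, functorial in $N$ \cite[\S1.2]{Ros}.
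\item For an abelian variety $A$ over $K$, we have $\rH^2(K,A)=0$; see \cite[\S I.6]{Mil}, and \cite[\S3]{GT} for the $p$-part.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $s\in\Set_{X/K}$ be such that $\Stor_{X_s/K}\ne\emptyset$. By Lemma~\ref{lem:orbits}, it is enough to show that $X_s(K)$ and $\Stor_{X_s/K}$ both have exactly one element. As before, $P$ is the Picard group of $X_s\otimes K^s$.

\emph{Step 1: local points.} Let $v$ be a place, with completion $K_v$ and henselization $K_v^h\subset K^s$. As in \cite[\S11]{Bre}, we reach the completion through the henselization. A scheme of finite type over $K_v^h$ with a $K_v$-point has a rational point \cite{Gre}. A Brauer class which vanishes over $K_v$ vanishes over a finitely generated $K_v^h$-subalgebra, and we can specialize that algebra to $K_v^h$. Together with Lemma~\ref{lem:brauer}, this gives injections
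\[\br(K_v)=\br(K_v^h)\hookrightarrow\br(X_{s,K_v^h})\hookrightarrow\br(X_{s,K_v}).\]
By Theorem~\ref{thm:main}, $X_s(K_v)$ has a single element $x_v$, and the composition above is bijective. So the first map is bijective too. The fields $K_v^h$ and $K_v$ have the same Galois group, and \eqref{eq:HS} gives
\begin{equation}\label{eq:localzero}
\rH^1(K_v,P)=\rH^1(K_v^h,P)=0.
\end{equation}

\emph{Step 2: a global point.} Choose a toric section of $X_s$, with torsors $T_N$, and let $\alpha\in\br(X_s)$. By \eqref{eq:HS} and \eqref{eq:cup}, for some $N$ we can write
\[\alpha=\alpha_0+a\cup T_N,\qquad\alpha_0\in\br(K),\quad a\in\rH^1(K,N).\]
Fix $v$. By \eqref{eq:localzero}, $a$ vanishes in $\rH^1(K_v,N')$ for some $N'\supseteq N$. Since $T_N$ is induced by $T_{N'}$, the class $a\cup T_N$ vanishes over $K_v$. Therefore
\[\sum_v\operatorname{inv}_v\alpha(x_v)=\sum_v\operatorname{inv}_v\alpha_0=0.\]

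Every neighbourhood $Y$ of $s$ is non-isotrivial: otherwise its geometric Galois closure over $X$, and hence $X$, would descend to $\bar\FF_p$. By Theorem~\ref{thm:globalinput}(1), the image of $(x_v)_v$ in each $Y$ is a rational point. These points are compatible, so $X_s(K)\neq\emptyset$. This set has one element, since it embeds in $X_s(K_v)$.

\emph{Step 3: uniqueness of the toric section.} By Lemma~\ref{lem:dual}, we must show that every $(\theta_N)\in\varprojlim\rH^1(K,N^D)$ is zero. By \eqref{eq:localzero} and Theorem~\ref{thm:duality}(1), we have $\varprojlim\rH^1(K_v,N^D)=0$ for all $v$. So $\theta_N\in\Sha^1(K,N^D)$. By Theorem~\ref{thm:globalinput}(2), it now suffices to prove that $\varinjlim\Sha^2(K,N)=0$.

Let $c\in\Sha^2(K,N)$. Put $P^0=\varinjlim_Y J_Y(K^s)$. The degree, divided by the degree of the cover, embeds $P/P^0$ in $\QQ$. The image of $N$ in $P/P^0$ is thus $0$ or $\ZZ$, with trivial action. By the Chebotarev theorem $\Sha^2(K,\ZZ)=0$, so the image of $c$ in $\rH^2(K,P)$ comes from $\rH^2(K,P^0)$. This group is zero by Theorem~\ref{thm:globalinput}(3). Hence $c$ vanishes in $\rH^2(K,N')$ for some $N'\supseteq N$, as required.
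\end{proof}

\begin{thebibliography}{ABBR}

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).

\bibitem[Ber]{Ber} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[BV]{BV} N. Borne, A. Vistoli, \emph{Fundamental gerbes}, Algebra Number Theory 13 (2019).

\bibitem[Bre]{Bre} G. Bresciani, \emph{The section conjecture for the toric fundamental group over $p$-adic fields}, arXiv:2409.07923.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987).

\bibitem[CV]{CV} B. Creutz, J. F. Voloch, \emph{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D. R\"ossler, arXiv:2308.13075.

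\bibitem[GT]{GT} C. D. Gonz\'alez-Avil\'es, K.-S. Tan, \emph{On the Hasse principle for finite group schemes over global function fields}, Math. Res. Lett. 19 (2012); arXiv:1109.2093.

\bibitem[Gre]{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Hru]{Hru} E. Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Kat]{Kat} N. Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[Lep]{Lep} E. Lepage, \emph{Resolution of non-singularities for Mumford curves}, Publ. RIMS 49 (2013); arXiv:1111.5342.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

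\bibitem[Moc]{Moc} S. Mochizuki, \emph{The profinite Grothendieck conjecture for closed hyperbolic curves over number fields}, J. Math. Sci. Univ. Tokyo 3 (1996).

\bibitem[OAI]{OAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PR]{PR} R. Pink, D. Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. 13 (2004).

\bibitem[PS]{PS} F. Pop, J. Stix, \emph{Arithmetic in the fundamental group of a $p$-adic curve. On the $p$-adic section conjecture for curves}, J. reine angew. Math. 725 (2017).

\bibitem[Ray82]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem[Ray90]{Ray90} M. Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des courbes}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

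\bibitem[Ros]{Ros} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, arXiv:1805.00522.

\bibitem[Sai]{Sai} S. Saito, \emph{Arithmetic on two dimensional local rings}, Invent. Math. 85 (1986).

\bibitem[Sti]{Sti} J. Stix, \emph{On the period-index problem in light of the section conjecture}, Amer. J. Math. 132 (2010).

\bibitem[Tam1]{Tam1} A. Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. 13 (2004).

\bibitem[Tam2]{Tam2} A. Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. RIMS 40 (2004), 1291--1336.

\end{thebibliography}

\end{document}
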